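\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\begin{document}

\title{Existence of a New Congestion Phase in Optimal Velocity Model with Explicit Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study congested flows of the optimal velocity model with sensitivity $a$ and explicit delay $\tau$. For sufficiently steep optimal velocity functions we prove that the delay creates a new phase. If $1/e<a\tau\le 6/5$, a circuit of $N$ cars has exponentially many stable congestion patterns, each with a number of clusters proportional to $N$. If $a\tau\le 1/e$, every pattern of two or more clusters with long and comparable spacings is unstable.
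\end{abstract}

\maketitle

\section{Introduction}

The Optimal Velocity Model (OVM) \cite{OVM} with explicit delay is the car-following equation
\begin{equation}
\ddot x_n(t+\tau)=a\{V(x_{n+1}(t)-x_n(t))-\dot x_n(t)\}.
\label{model}
\end{equation}
Car $n$ has position $x_n$ and follows car $n+1$. The Optimal Velocity Function (OVF) $V$ gives the speed desired at each headway, $a$ is the sensitivity, and $\tau$ is the response time of the driver.

Bando, Hasebe, Nakanishi and Nakayama \cite{BHNN} simulated equation (\ref{model}) on a circuit with $a=2\,{\rm s}^{-1}$. Small congestion clusters died out at $\tau=0.20$ s but persisted at $\tau=0.22$ s, and at $\tau=0.4$ s the flow was qualitatively different. They left open whether this is a new phase or an effect of the finite circuit, and they found no definite transition point.

Later work on the delay includes local stability and Hopf bifurcation \cite{Kamath} and instabilities of short wavelength \cite{OMB}. When only the headway is delayed, numerical continuation finds all waves with several jams to be unstable \cite{OKW}. Without delay, the model with a step OVF has exact solutions \cite{SY}, and Ikeda and Miyaji \cite{IM} recently proved the existence of fronts and one-jam waves for steep OVFs. Stable states with several jams have been found in other car-following models \cite{TSH,Carter}. To our knowledge, the question raised in Ref.~\cite{BHNN} has not been settled.

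In this paper we answer it for steep OVFs. Let $1/e<a\tau\le6/5$, and let the mean headway lie anywhere between those of the jam and the free flow. We construct exponentially many stable traveling waves on every sufficiently large circuit (Theorem \ref{thm2}). Their number of clusters per car has a positive limit as $N\to\infty$, so they are not a finite size effect. For $a\tau\le1/e$ all patterns of this kind with two or more clusters are unstable (Theorem \ref{thm1}).

The mechanism is the locking of fronts by oscillating tails. It is well known in pattern formation \cite{CER,Sandstede,Nepo} and in rings of neurons \cite{HK}, and $1/e$ is the classical threshold for an oscillating response of a car \cite{Herman}. The difficulty here is stability for all $N$. The fronts obey two conservation laws, so long modulations of a pattern are almost neutral, and even small errors can exceed their damping. We overcome this with an energy identity and a combinatorial selection of the patterns.

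Section II describes the fronts of a congestion cluster. In section III we reduce the linear stability problem to the fronts and treat small delay. In section IV we construct the new phase and prove its stability. Section V discusses the scope of the results.

\section{Property of Congestion Fronts}

\subsection{Steep OVF and Congestion Patterns}

We take $1/a$ as the unit of time, so that $\tau$ stands for $a\tau$, and assume $0\le\tau\le6/5$. Headways $h_n$ and velocities $v_n$ are measured from the center of the OVF, whose height is the unit of velocity. On a circuit with mean headway $b$,
\begin{equation}
\dot h_n=v_{n+1}-v_n,\qquad \dot v_n(t+\tau)=V(h_n(t))-v_n(t),\qquad \sum_{n=1}^N h_n=Nb .
\label{ring}
\end{equation}
We consider OVFs of the form
\begin{equation}
V=V_0+V_1,\qquad \|V_1\|_{C^2(\mathbb R)}\le\ep_1 ,
\label{OVF}
\end{equation}
where $V_0\in C^2$ is odd, nondecreasing and equal to $1/2$ for $h\ge\ep$. Here $\ep>0$ is a small absolute constant, fixed once for all the estimates below. The choice $V_1=0$ is always allowed. For any $\ep_1>0$, the function $\frac12\tanh(h/h_0)$ has the form (\ref{OVF}) when $h_0$ is small enough, as one sees by cutting off its tails.

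A traveling wave is a solution $h_n=H(t+nT)$, $v_n=W(t+nT)$ of period $NT$. The number $T$ is the delay time of car motion of Ref.~\cite{BHNN}. Fix $0<\alpha<1/4$. We call a traveling wave with $1\le T\le4$ a \emph{$\lambda$-pattern} if the following hold.
\begin{itemize}
\item The set $\{|H|\le\ep\}$ consists of intervals of length at most $8\ep$, called fronts. On each of them $H$ runs strictly monotonically from $-\ep$ to $\ep$ or back.
\item The distances between successive zeros of $H$ lie in $[\alpha\lambda,\lambda]$.
\end{itemize}
A pattern with $2J$ fronts in the time $NT$ has $J$ congestion clusters.

After $\tau$ and $\alpha$ are given, we take $\lambda$ large and then $\ep_1$ small, independently of $N$. Constants $C$ and $O(\cdot)$ depend only on $\tau$ and $\alpha$, and those in $O(\ep)$ and $O(\ep^2)$ are absolute. The symbol $o(1)$ refers to $\lambda\to\infty$ and is uniform in $N$, $V_0$ and the pattern. A \emph{$V_1$-term} is a quantity or an operator bounded by $C(\lambda)\ep_1^{1/2}$. We choose $\ep_1$ so that all such bounds are below $e^{-10\lambda}$.

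\subsection{Response of a Car}

Let $\phi$ solve $\phi'(t)=-\phi(t-\tau)$ for $t>0$, with $\phi(0)=1$ and $\phi=0$ for $t<0$. We use standard facts about this equation \cite{Hale,SM}. The rightmost root $\Lambda=-\beta+i\omega$ of $\Lambda+e^{-\Lambda\tau}=0$ has $\beta>0$ and $|\Lambda|\le e$. It is real and simple for $\tau<1/e$, real and double for $\tau=1/e$, and one of a simple conjugate pair with $\omega>0$ for $\tau>1/e$. Its residue gives
\begin{equation}
\phi(s)/E(s)-\re(D_0e^{i\omega s})\to0\quad(s\to\infty),\qquad
E(s)=\begin{cases}e^{-\beta s},&\tau\ne1/e,\\(1+s)e^{-\beta s},&\tau=1/e.\end{cases}
\label{tail}
\end{equation}
Here $D_0\neq0$, and $D_0>0$ if $\omega=0$. The equation for $\phi$ gives the corresponding expansions of its derivatives. Note that $E(s+s')\le E(s)E(s')$ for $s,s'\ge0$.

We define
\begin{gather*}
g(t)=\phi(t-\tau),\qquad S(t)=\int_0^tg,\qquad \Psi(t)=\int_0^t(S-\tfrac12),\\
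K(s)=S(s+T)-S(s),\qquad F(s)=\Psi(s+T)-\Psi(s),\qquad R(s)=\int_s^\infty K .
\end{gather*}
Then $S=1-\phi$ for $t\ge0$, and $F=K*\frac12{\rm sgn}$. A car with optimal velocity $U(t)$ moves with velocity $g*U$, provided both grow more slowly than $e^{\beta|t|/2}$ as $t\to-\infty$. Traveling waves are therefore the periodic solutions of
\begin{equation}
H=c+K*U,\qquad U=V(H),\qquad W=g*U,
\label{wave}
\end{equation}
with a constant $c$. If $P$ is the duration of the $2J$ fronts, the circuit imposes
\begin{equation}
P=NT,\qquad \int_0^PU=N(b-c).
\label{close}
\end{equation}

We bound the overshoot of $S$ by the argument behind the $3/2$ stability theorem \cite{Yorke}. The function $\phi$ is nonincreasing up to its first zero. At any later extremum $t$, the point $t_0=t-\tau$ is a zero, and $\phi(t)=-\int_0^\tau\phi(t_0-x)dx$. With $m_\pm=\sup(\pm\phi)$ we have $\pm\phi(t_0-x)\le m_\pm\min(1,x)$. Since $\int_0^{6/5}\min(1,x)dx=0.7$, we get $m_-\le0.7m_+$, and every later maximum is at most $0.7m_-$. Hence $m_+=1$, and $-0.7\le\phi\le0.49$ after the first zero.

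It follows that $S-\frac12$ changes sign exactly once. So $\Psi$ first decreases and then increases, and it has a single positive zero $T_0$, with $S(T_0)>\frac12$. The identity $\Psi(t)=t/2-1+\phi(t+\tau)$ for $t\geq0$ gives $1<T_0\le3.4$. For $T=T_0$,
\begin{equation}
sF(s)>0\quad(s\ne0),\qquad F'(0)=S(T_0)>\tfrac12,\qquad F(\pm\infty)=\pm T_0/2 .
\label{sign}
\end{equation}
By compactness these properties are uniform in $\tau\in[0,6/5]$. At $\tau=0$, $F$ is the front of Ref.~\cite{SY}.

\subsection{Shape of a Front}

We number the fronts by $k$, and let $\sigma_k=(-1)^k$ be the direction of front $k$. For $|h|\le\ep$, let $t_k(h)$ be the time at which $\sigma_kH=h$ on this front. Brackets denote the average with the probability measure $dV_0(h)$. Inside brackets, only functions written without an argument are averaged. We put
\[
s_k=\av{t_k},\qquad \zeta_k=t_k-s_k,\qquad \ell_k=s_k-s_{k-1},\qquad E_k=E(\ell_k).
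\]
We call $\ell_k$ a gap. The cell $I_k=[\bar s_k,\bar s_{k+1}]$ has end points $\bar s_k=(s_{k-1}+s_k)/2$.

The function $V_0(H)$ is the average over $h$ of the square wave that switches to $\sigma_k/2$ at $t_k(h)$. On $I_k$, equation (\ref{wave}) thus reads
\begin{align}
\sigma_kH(s_k+x)&=\sigma_kc+\av{F(x-\zeta_k)}+f_k(x),\label{cell}\\
f_k(x)&=\sum_{j<k}(-1)^{k-j-1}\av{R(s_k+x-t_j)}+\sigma_k\,(K*V_1(H))(s_k+x).\label{force}
\end{align}
The $C^1$ norm of $f_k$ is $o(1)$ on the cell and $O(E_k)$ on $[-1,1]$. Setting $x=\zeta_k(h)$, we find that $\zeta_k$ solves
\begin{equation}
\av{F(\zeta(h)-\zeta)}+f(\zeta(h))=h+Y,\qquad \av{\zeta}=0,
\label{front}
\end{equation}
with $f=f_k$ and $Y=-\sigma_kc$.

We solve (\ref{front}) for $T$ near $T_0$ and $\|f\|_{C^1[-1,1]}\le\ep$. Write $F(x)=\Psi(T)+S(T)x+F_2(x)$, where $|F_2'(x)|\le2|x|$. Subtracting the mean of (\ref{front}) and dividing by $S(T)>\frac12$ gives a fixed point problem on the ball $\|\zeta\|_\infty\le8\ep$, with Lipschitz constant $O(\ep)$. So there is a unique solution $\zeta(T,f)$, $Y(T,f)$, and it is $C^1$ in $(T,f)$.

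Let $\zeta^T=\zeta(T,0)$, and define operators on $C[-\ep,\ep]$ by
\begin{align*}
(\mathcal J\xi)(h)&=\av{K(\zeta^T(h)-\zeta^T)(\xi(h)-\xi)},\\
(\mathcal S\xi)(h)&=\av{(S(T+\zeta^T(h)-\zeta^T)-\tfrac12)\xi}.
\end{align*}
On functions of mean zero, $\mathcal J=S(T)+O(\ep)$ and $\mathcal S=O(\ep)$. Hence there is a unique functional $\Pi=\av{\cdot}+O(\ep)$ with $\Pi\mathcal J=0$ and $\Pi1=1$. Differentiating (\ref{front}) and applying $\Pi$, we get
\begin{gather}
\partial_TY(T,0)=\gamma:=\Pi\mathcal S1=S(T)-\tfrac12+O(\ep)>0,\label{gamma}\\
D_fY(T,f)\dot f=\Pi(\dot f\circ\zeta^T)+O(\|f\|_{C^1}\|\dot f\|_{C^1}).\label{DY}
\end{gather}
Since $Y(T,0)=\Psi(T)+O(\ep^2)$, this function has one zero $T_*$ near $T_0$.

In a $\lambda$-pattern, equation (\ref{front}) for two successive fronts gives $\Psi(T)=O(\ep)+o(1)$, so the solution above applies. We conclude that
\begin{equation}
T=T_*+o(1),\qquad c=o(1),\qquad \|\zeta_k-\zeta^T\|\le CE_k,
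\label{shape}
\end{equation}
and that $|H'|>1/2$ on the fronts. Far from the fronts, the headways of the jam and of the free flow are $\mp T_*/2+o(1)$.

\section{Linear Analysis of Congestion Patterns}

\subsection{Eigenvalue Problem}

We use the usual Floquet criterion \cite{Hale}. A periodic orbit of a $C^2$ delay equation is orbitally exponentially stable if the multiplier $1$ is algebraically simple and all other multipliers lie inside the unit circle. It is unstable if a multiplier lies outside.

Let $\eta_n$ be a perturbation of the headways, with $\sum\eta_n=0$. Let $\mathcal M$ be the linearized map that advances time by $T$ and shifts the cars, $\eta_n(t)\mapsto\eta_{n-1}(t+T)$, and likewise for the velocities. The monodromy operator is $\mathcal M^N$. An eigenfunction of $\mathcal M$ with eigenvalue $\mu$ has the form
\[
\eta_n(t)=\mu^{-n}\eta(t+nT),\qquad \eta(s+NT)=\mu^N\eta(s).
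\]
We put $\nu=1-1/\mu$ and $\delta=\lambda^{-2}$. Only the cases $|\mu|\ge1$ and $|\nu|\le\delta$ are needed.

The velocity perturbation is $g*q$ with $q=V'(H)\eta$, so that $\eta'=\mu^{-1}(g*q)(\cdot+T)-g*q$. If $\nu\ne0$, there is a unique primitive $Q$ of $q$ for which
\begin{equation}
\eta=K*q-\nu\,(g*Q)(\cdot+T).
\label{eig}
\end{equation}
This equation implies $Q(s+NT)=\mu^NQ(s)$. Conversely, such a solution of (\ref{eig}) gives an eigenfunction. The condition $\sum\eta_n=0$ then holds automatically, because $\mathcal M$ conserves this sum and $\mu\neq1$.

\subsection{Reduction to the Fronts}

We describe the perturbation by the displacements of the fronts. Let
\begin{gather*}
\xi_k(h)=\frac{\eta(t_k(h))}{H'(t_k(h))}=\bar\xi_k+\tilde\xi_k(h),\qquad \av{\tilde\xi_k}=0,\\
u_k=\bar\xi_k-\bar\xi_{k-1},\qquad \hat u_k=E_ku_k,\qquad \chi_k=(Q-\bar\xi_kU)(\bar s_k),\\
X_k=(\bar\xi_k,\chi_k),\qquad w_k=(w_k^1,w_k^2)=\nu X_k,\qquad \Xi=(\tilde\xi,\hat u,w).
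\end{gather*}
Put $z_k=\eta-\bar\xi_kH'$ on $I_k$ and $q_k=q-\bar\xi_kU'$. Let $Q_k$ be the primitive of $q_k$ that vanishes at $\bar s_k$. Since $H'=K*U'$, equation (\ref{eig}) becomes
\begin{gather}
z_k=K*q_k-\nu\,(g*Q_k)(\cdot+T)-w_k^1W(\cdot+T)-w_k^2,\label{z}\\
q_k=\sum_j\sigma_j\av{(\xi_j-\bar\xi_k)\delta_{t_j}}+V_1'(H)\sum_j{\bf 1}_{I_j}\,\{z_j+(\bar\xi_j-\bar\xi_k)H'\},\nonumber
\end{gather}
where $\delta_t$ is the Dirac measure at $t$. The right side of (\ref{z}) depends only on $\Xi$ and $z$, and $z$ enters it only through $V_1$-terms. So a Neumann series determines $z$ from $\Xi$.

Two conditions remain. The first is $\chi_k-\chi_{k-1}=-u_kU(\bar s_k)+\int_{I_{k-1}}q_{k-1}$. The second is $z_k(t)=\tilde\xi_k(h)H'(t)$ at $t=t_k(h)$. Using $w_k^1-w_{k-1}^1=\nu u_k$, we can write it, up to $V_1$-terms, as
\begin{multline}
\sum_{j\le k}(-1)^{k-j}\av{K(t-t_j)(\xi_k(h)-\xi_j)}+\av{(S(t+T-t_k)-\tfrac12)(w_k^1+\nu\tilde\xi_k)}+\sigma_kw_k^2\\
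=\sum_{j<k}(-1)^{k-j}\av{\phi(t+T-t_j)(w_j^1+\nu\tilde\xi_j)}.
\label{level}
\end{multline}

Fix $\rho=2^{-8}$. We call a matrix $(\mathcal A_{kj})$ with operator entries \emph{local} if
\[
\sum_m\rho^{-|m|}\sup_k\|\mathcal A_{k,k+m}\|\le C .
\]
This norm is submultiplicative. With $e_k=(1,\sigma_k/2)$, the two conditions take the form
\begin{gather}
X_k-X_{k-1}=u_ke_k+(\mathcal N\Xi)_k,\label{A}\\
(\mathcal J+\nu\mathcal S)\tilde\xi_k+w_k^1\,\mathcal S1+\sigma_kw_k^2-B_k\hat u_k=E_k(\mathcal R\Xi)_k,\label{B}\\
B_k(h)=E_k^{-1}\sum_{j<k}(-1)^{k-j-1}\av{K(t_k(h)-t_j)}.\nonumber
\end{gather}
Here $\mathcal N$ is a $V_1$-term whose first component is zero, and $\mathcal R$ is local. Both are analytic for $|\nu|\le2$ and real at $\nu=0$.

To check that $\mathcal R$ is local, insert $\xi_k(h)-\xi_j=\tilde\xi_k(h)-\tilde\xi_j+\sum_{j<i\le k}u_i$ into (\ref{level}). For $j<k$ the coefficients of $\tilde\xi_j$, $w_j^1$ and $\hat u_j$ are at most $CE_k\prod_{j<i<k}E_i$, and all $E_i$ are below $\rho^2$. In the terms with $j=k$, replacing $\zeta_k$ by $\zeta^T$ costs $O(E_k)$ by (\ref{shape}).

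All these steps can be reversed. For $\nu\ne0$, eigenfunctions therefore correspond exactly to the nonzero solutions of (\ref{A}) and (\ref{B}) with $w=\nu X$ and $\Xi_{k+2J}=\mu^N\Xi_k$. For such sequences we use the norm
\[
\|\Xi\|^2=\sum_{k=1}^{2J}\theta^{2k}|\Xi_k|^2,\qquad \theta=|\mu|^{-N/2J},
\]
whose summand is periodic. Function components carry the supremum norm. Since $N/2J\le\lambda$, we have $\theta=1+o(1)$ when $|\nu|\le\delta$, and local matrices are then bounded operators. The bounds on $\mathcal R$ and $\mathcal N$ also hold in this norm when $1\le|\mu|\le C$. Indeed, before $z$ is eliminated, the only entries with $j>k$ are $V_1$-terms with $j=k+1$, and their extra factor $\theta^{-1}\le C^\lambda$ is absorbed in $C(\lambda)$.

On $\mathbb C^2$ we use the inner product $(w,w')=\gamma w^1\overline{w'^1}+2w^2\overline{w'^2}$, and we put
\[
p_k=(w_k,e_k)=\gamma w_k^1+\sigma_kw_k^2,\qquad d_k=w_k-w_{k-1}.
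\]
The vectors $e_k$ and $e_{k-1}$ are independent, and $(w_k,e_{k-1})=p_{k-1}+(d_k,e_{k-1})$. Hence, with an absolute constant $C_0$,
\begin{equation}
\|w\|\le C_0(\|p\|+\|d\|).
\label{coerc}
\end{equation}

\subsection{Instability for Small Delay}

Let $\tau\le1/e$, $J\ge2$ and $|\nu|\le\delta$. By (\ref{tail}),
\[
B_k=B\{1+O(\ep)+o(1)\},\qquad B=D_0(1-e^{-\beta T})>0 .
\]
We divide all sequences by $\mu^{Nk/2J}$ to make them periodic. The backward shift then becomes $(1+o(1))Z$, where $Z$ is the cyclic shift.

For the moment we treat $r=\nu u$ as independent of $\hat u$. Equation (\ref{A}) multiplied by $\nu$, together with (\ref{B}), is a linear system for $(\tilde\xi,w,r)$ with source $\hat u$. Up to errors $O(\ep)+o(1)$ it is
\[
w_k-w_{k-1}=r_ke_k,\qquad \mathcal J\tilde\xi_k+p_k=B\hat u_k .
\]
The second equation determines $\tilde\xi$ and $p$. The first gives
\[
(1-Z^2)p=\{\gamma+\tfrac12+(\gamma-\tfrac12)Z\}\,r ,
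\]
which determines $r$ because $\gamma>0$. Then (\ref{coerc}) controls $w$. The same steps apply to arbitrary sources, so the inverse of this square system has an absolute bound. The full system therefore gives $r=\mathcal K(\nu)\hat u$, where $\mathcal K$ is analytic and
\[
\mathcal K(\nu)=B\{m(Z)+O(\ep)+o(1)\},\qquad m(z)=\frac{1-z^2}{\gamma+\frac12+(\gamma-\frac12)z}.
\]
Every nonzero root of $\det(\nu-\mathcal K(\nu)\hat E)$, with $\hat E={\rm diag}(E_k)$, yields an eigenvalue of $\mathcal M$.

On the unit circle,
\[
\re m(z)=\frac{(\gamma+\frac12)(1-\re z^2)}{|\gamma+\frac12+(\gamma-\frac12)z|^2}.
\]
The diagonal entries of $m(Z)$ equal the mean of this expression over the $2J$-th roots of unity. For $J\ge2$ the mean of $z^2$ vanishes, so these entries exceed a positive absolute constant. Thus ${\rm tr}\,\mathcal K(0)\hat E\ge\Sigma/C$, where $\Sigma=\sum_kE_k$.

On the circle $|\nu|=\delta$ we have $\|\mathcal K\hat E/\nu\|=o(1)$, and the trace norm of $\mathcal K\hat E$ is at most $C\Sigma$. For the roots $\nu_i$ inside this circle, the argument principle and an integration by parts give
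\[
\sum_i\ln\mu_i=\sum_{j\ge1}\frac1{2\pi i}\oint\frac{{\rm tr}\,(\mathcal K\hat E)^j}{j\,\nu^j(1-\nu)}\,d\nu
={\rm tr}\,\mathcal K(0)\hat E+o(\Sigma).
\]
The real part is positive, so some $|\mu_i|$ exceeds $1$. We have proved the following.

\begin{theorem}\label{thm1}
Let $0\le a\tau\le1/e$ and $0<\alpha<1/4$. For every sufficiently large $\lambda$ there is $\ep_1>0$ such that, for every OVF (\ref{OVF}) and all $N$ and $b$, every $\lambda$-pattern with two or more clusters is unstable.
\end{theorem}

\section{New Phase of OVM with Explicit Delay}

In this section $1/e<\tau\le6/5$ and $|b|\le(\frac12-2\alpha)T_*$.

\subsection{Construction of Patterns}

By (\ref{tail}), the force of one front on the next is
\begin{gather}
\Pi\av{R(s+\zeta^T(\cdot)-\zeta^T)}=\re(D_Te^{\Lambda s})+o(e^{-\beta s}),\label{osc}\\
D_T=D_0\Lambda^{-1}(e^{\Lambda T}-1)\,\Pi(e^{\Lambda\zeta^T})\av{e^{-\Lambda\zeta^T}},\nonumber
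\end{gather}
and the same holds for its derivative in $s$. The last two factors of $D_T$ are $1+O(\ep)$, so $D_T\ne0$. The upward zeros of $\re(D_{T_*}e^{\Lambda s})$ form a progression $\mathcal Z$ of step $2\pi/\omega$. We shall place every gap near a point of $\mathcal Z$. Put $\Gamma(x)=e^{-\beta x}\sin(\omega x)/\omega$, and choose $x_0>0$ with $|\Gamma'-1|\le1/4$ on $[-x_0,x_0]$. We also fix
\[
\Delta=\frac{8\pi}\omega+\frac{\ln16}\beta,\qquad x_1=\frac{x_0}4e^{-\beta(2\Delta+8\pi/\omega)},\qquad \text{an even }n_1\ge\frac{8\pi}{\omega x_1}.
\]

The gaps fall into two classes according to $\sigma_k=\sigma$. By (\ref{close}), their means should be near $\lambda_\sigma=(\frac12-\sigma b/T_*)\lambda$. In a class with the larger $\lambda_\sigma$ we take the target lengths $\lambda_\sigma\pm\Delta$ alternately. In the other class we take $\lambda_\sigma$.

We group the gaps into blocks of $2n_1$. Each target is rounded up or down to $\mathcal Z$, in the same way in all blocks, so that the accumulated error of each class in a block is at most $2\pi/\omega$. Given ${\bf m}\in\{0,1\}^{\mathbb Z}$, we then add $2\pi m_i/\omega$ to the first gap of block $i$. Call the resulting lengths $\ell_k^0$. Each is within $4\pi/\omega$ of its target, and in every block their mean over class $\sigma$ is within $x_1/2$ of $\lambda_\sigma$.

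Let $D_k=|D_{T_*}|\,\omega e^{-\beta\ell_k^0}$. By (\ref{gamma}) we may replace the parameters $(T,c)$ by $Y_\sigma=-\sigma c-Y(T,0)$. We restrict them to the rectangle
\begin{equation}
|Y_\sigma|\le\frac{x_0}2\min_{\sigma_k=\sigma}D_k ,
\label{rect}
\end{equation}
where the minimum is also taken over ${\bf m}$. Then $T-T_*$ and $c$ are exponentially small in $\lambda$.

We solve (\ref{wave}) by a contraction. The unknowns are $x_k=\ell_k-\ell_k^0$, the functions $\zeta_k$ of mean zero, and functions $\psi_k\in C[0,1]$ which stand for $V_1(H)$ on the rescaled cell $I_k$. They range over
\[
|x_k|\le x_0,\qquad \|\zeta_k-\zeta^T\|\le1/\lambda,\qquad \|\psi_k\|\le\ep_1 ,
\]
with the norm $\sup_k\max(|x_k|,\lambda\|\zeta_k\|,\ep_1^{-1/2}\|\psi_k\|)$. These data define $f_k$ and $H$ by (\ref{force}) and (\ref{cell}). The map is
\begin{gather*}
x_k\mapsto x_k-D_k^{-1}\{Y(T,f_k)-Y(T,0)-Y_{\sigma_k}\},\\
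\zeta_k\mapsto\zeta(T,f_k),\qquad \psi_k\mapsto V_1(H)|_{I_k}.
\end{gather*}

As an element of $C^1[-1,1]$, the sum in (\ref{force}) has Lipschitz constant at most $CE_k\rho^{2|k-j|}$ in $(\ell_j,\zeta_j)$. The convolution in (\ref{force}) is also Lipschitz in the data, because $K'$ has bounded variation and decays exponentially. Its size and Lipschitz constants are $V_1$-terms, with the same decay in $|k-j|$. Hence the last two components of the map stay in their ranges and have Lipschitz constant $o(1)$. By (\ref{DY}) and (\ref{osc}), the first component is
\[
x_k-\Gamma(x_k)+Y_{\sigma_k}/D_k+o(1),
\]
where the remainder also has Lipschitz constant $o(1)$. Its modulus is at most $\frac34x_0+o(1)$. So the map is a contraction, and its fixed point is continuous in $Y_\pm$.

At the fixed point, $\sigma_kH(t_k(h))=h$. By (\ref{sign}) and (\ref{cell}), $H$ crosses $[-\ep,\ep]$ exactly once in each cell, with $|H'|>1/2$. Thus the averaged square wave equals $V_0(H)$, and $H$ solves (\ref{wave}).

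We record two properties of this solution. First, by (\ref{osc}),
\begin{equation}
\kappa_k:=-E_k\Pi B_k=D_k\{\Gamma'(x_k)+o(1)\}\in[D_k/2,\,2D_k].
\label{kappa}
\end{equation}
In particular $\kappa_k$ is positive and comparable to $E_k$.

Second, the solution depends locally on ${\bf m}$. Suppose that two sequences give the same $\ell_j^0$ for $|j-k|<r$. The estimates above make the map a contraction also with the weights $\rho^{|j-k|}$ in the supremum. In that norm the two maps differ by $O(\rho^r)$, and so do their fixed points. Inserting this into $f_k$, we get at fixed $Y_\pm$
\begin{equation}
|\ell_k-\ell_k'|+E_k^{-1}\|\zeta_k-\zeta_k'\|+\ep_1^{-1/2}\|\psi_k-\psi_k'\|\le C\rho^r .
\label{holder}
\end{equation}

It remains to close the circuit. Let $N\ge\lambda^3$, $M=\lfloor NT_*/n_1\lambda\rfloor$ and $J=n_1M$, and let ${\bf m}$ have period $M$. By uniqueness the solution repeats after $2J$ fronts. Let $P_\sigma$ be the sum of the gaps of class $\sigma$ in one period. Since $\av{\zeta_k}=0$, we have $\int_0^PV_0(H)=(P_--P_+)/2$. Conditions (\ref{close}) say that
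\[
\frac1J\left\{\frac{P-NT}2-\sigma\left(\int_0^PU-N(b-c)\right)\right\}=\frac{P_\sigma}J-\lambda_\sigma+o(1)
\]
vanishes for both signs $\sigma$. On the side of (\ref{rect}) where $Y_\sigma$ is largest, the relation $\Gamma(x_k)=Y_\sigma/D_k+o(1)$ gives $x_k\ge x_1$ throughout class $\sigma$. The expression is therefore positive there. It is negative on the opposite side for the same reason. By the Poincar\'e--Miranda theorem the two expressions have a common zero.

As a result, every binary word of length $M$ gives a $\lambda$-pattern with the prescribed $N$ and $b$. By (\ref{kappa}) and the choice of $\Delta$, one class contributes at least twice as much as the other to $\sum1/\kappa_k$. Hence
\begin{equation}
\Big|\sum_{k=1}^{2J}\sigma_k/\kappa_k\Big|\ge J/(C\min_k\kappa_k).
\label{dominant}
\end{equation}

\subsection{Balanced Words}

We prove stability for words whose local statistics have no slow drift. They are obtained by a hierarchical selection in the spirit of Grillenberger \cite{Grill}. Call $A:\{0,1\}^{\mathbb Z}\to\mathbb R$ \emph{regular} if, for every $r\ge0$, we have $|A({\bf m})-A({\bf m}')|\le\rho^r$ whenever $m_i=m_i'$ for $|i|<r$. Write $A[i]$ for the value of $A$ on the sequence shifted by $i$.

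Let $r_j=\lfloor j/4\rfloor$. The \emph{type} of a word of length $2^j$ consists of its first $2r_j$ letters, its last $2r_j$ letters, and the number of occurrences of each subword of length $2r_j-1$. There are at most $2^{n_j'}$ types, where $n_j'=j+(j+1)2^{j/2}$. Choose $j_0$ with $\sum_{j\ge j_0}2^{-j}n_j'\le1/4$.

Let $\mathcal W_{j_0}$ be a largest set of words of length $2^{j_0}$ with a common type. Let $\mathcal W_{j+1}$ be a largest set with a common type among the concatenations of two words of $\mathcal W_j$. Induction gives $\log_2|\mathcal W_j|\ge\frac342^j$. For $M\ge2^{j_0}$ take $j_1$ with $M\le2^{j_1}<2M$. We call the prefixes of length $M$ of the words of $\mathcal W_{j_1}$ \emph{balanced}. Their number is at least $2^{M-2^{j_1}/4}\ge2^{M/2}$.

Now extend a word of $\mathcal W_{j_1}$ periodically, and let $A$ be regular with mean $\hat A$ along it. For $j_0\le j\le j_1$ the sequence is a concatenation of words of $\mathcal W_j$. Up to an error $\rho^{r_j}$, $A$ depends only on the letters with $|i|<r_j$. The sum of such a function is the same over each of these words, because all of them have the same type. So the sum of $A[i]-\hat A$ over one of them is at most $2^{j+1}\rho^{r_j}\le2^{9-j}$ in modulus.

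Any initial segment consists of at most one word of each level and fewer than $2^{j_0}$ further letters. The partial sums of $A[i]-\hat A$ are therefore bounded by an absolute constant. Passing to the periodic extension of a prefix changes the sums up to $M$ by at most $2\sum_r\rho^r$. The mean $\bar A$ along that extension then satisfies $|\bar A-\hat A|=O(1/M)$. This proves the following.

\begin{lemma}\label{lem}
For $M\ge2^{j_0}$ there are at least $2^{M/2}$ balanced words. Along the periodic extension of any of them, and for every regular $A$, the partial sums of $A[i]-\bar A$ are bounded by an absolute constant.
\end{lemma}

\subsection{Linear Stability}

We take the pattern of a balanced word, and show first that there is no eigenvalue with $|\mu|\ge1$ and $\mu\ne1$. For such $\mu$ we have $\re\nu\ge0$, $|\nu|\le2$ and $\theta\le1$.

The modulus of $\mu$ is bounded. Indeed, let $\varrho=T^{-1}\ln|\mu|\ge1$. Then (\ref{eig}) reads $\eta=\mu^{-1}(S*q)(\cdot+T)-S*q$. The function $S$ is bounded and vanishes below $\tau$, and $|V'(H)|$ has bounded integrals over unit intervals. In the norm $\sup e^{-\varrho s}|\eta(s)|$ this gives $1\le Ce^{-\varrho\tau}$. Hence $|\mu|\le C$, and the bounds of section III apply.

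Summing $|w_k|^2-|w_{k-1}|^2=2\re(d_k,w_k)-|d_k|^2$ with the weights $\theta^{2k}$, we get the energy identity
\begin{equation}
(1-\theta^2)\|w\|^2+\|d\|^2=2\re\sum_k\theta^{2k}(d_k,w_k).
\label{energy}
\end{equation}
It holds for every inner product on $\mathbb C^2$.

\emph{The case $|\nu|\ge\delta$.} Since $\nu u_k=d_k^1$ and $\max E_k=o(\delta)$, we have $\|\hat u\|=o(\|w\|)$. Subtracting the mean from (\ref{B}) gives $\|\tilde\xi\|\le\{O(\ep)+o(1)\}\|w\|$. Applying $\Pi$ to (\ref{B}) gives the same bound for $\|p\|$. By (\ref{A}), the sum in (\ref{energy}) is $\sum\theta^{2k}\nu u_k\bar p_k+o(\|w\|^2)$. Thus $\|d\|^2\le\{O(\ep)+o(1)\}\|w\|^2$. Now (\ref{coerc}) forces $w=0$, and then $\Xi=0$.

\emph{The case $0<|\nu|\le\delta$.} By (\ref{kappa}), the map $(\tilde\xi_k,\hat u_k)\mapsto\mathcal J\tilde\xi_k-B_k\hat u_k$ has a bounded inverse. So (\ref{B}) gives $\Xi=\mathcal L(\nu)w$, where $\mathcal L$ is local and $\mathcal L(\nu)-\mathcal L(0)=O(\nu)$. We define real local matrices and a new variable by
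\begin{gather*}
(\mathcal Ew)_k=\frac{E_k}{\kappa_k}\Pi(\mathcal R(0)\mathcal L(0)w)_k,\qquad u'=u-\mathcal Ew,\\
(\mathcal Fw)_k=(\mathcal Ew)_ke_k+(\mathcal N(0)\mathcal L(0)w)_k .
\end{gather*}
Applying $\Pi$ to (\ref{B}) and multiplying (\ref{A}) by $\nu$, we obtain
\begin{equation}
p=-\kappa u'+O(|\nu|\|w\|),\qquad d=\nu\{u'e+\mathcal Fw+O(|\nu|\|w\|)\},
\label{slow}
\end{equation}
with errors measured in the norm $\|\cdot\|$. The first relation and (\ref{coerc}) give
\begin{equation}
\|w\|\le C(\|\kappa u'\|+\|d\|).
\label{w1}
\end{equation}
The second gives $|\nu|\|u'\|\le C(\|d\|+|\nu|\|w\|)$. Since $\kappa_k=o(\delta)$, the two bounds combine to
\begin{equation}
|\nu|\|w\|\le C\delta\|d\|,\qquad |\nu|\|u'\|\le C\|d\| .
\label{w2}
\end{equation}
Locality also gives $\mathcal Fw=\bar{\mathcal F}w+O(\|d\|)$, where $\bar{\mathcal F}_k=\sum_j\mathcal F_{kj}$ acts on $w_k$.

We apply (\ref{energy}) with the slightly changed inner product
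\[
(w,w')_\varsigma=\gamma w^1\overline{w'^1}+2(1+\varsigma)w^2\overline{w'^2},\qquad |\varsigma|\le C\min_k\kappa_k .
\]
We have $(e_k,w_k)_\varsigma=\bar p_k+\varsigma\sigma_k\bar w_k^2$. Using (\ref{slow}), we replace $p$ by $-\kappa u'$ in the first term and $u'$ by $-p/\kappa$ in the second. By (\ref{w2}) all errors are $O(\delta\|d\|^2)$, and
\begin{gather}
\sum_k\theta^{2k}(d_k,w_k)_\varsigma=-\nu\|\kappa^{1/2}u'\|^2+\nu\sum_k\theta^{2k}\,w_k^\dagger G_kw_k+O(\delta\|d\|^2),\label{main}\\
G_k=\begin{pmatrix}\gamma&0\\0&2+2\varsigma\end{pmatrix}\bar{\mathcal F}_k-\frac{\varsigma}{\kappa_k}\begin{pmatrix}0&0\\ \sigma_k\gamma&1\end{pmatrix}.\nonumber
\end{gather}
The matrices $G_k$ are real and bounded. Their symmetric parts contribute at most $C\re\nu\,\|w\|^2$ to the real part of (\ref{main}). By (\ref{w1}) this is absorbed by the first and last terms.

The antisymmetric parts are the real obstacle. They contribute $-\im\nu\sum_kA_k\Omega_k$, where $\Omega_k=\theta^{2k}\im(\bar w_k^1w_k^2)$ and
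\[
A_k=G_k^{12}-G_k^{21}=\gamma\bar{\mathcal F}_k^{12}-2\bar{\mathcal F}_k^{21}+\varsigma\,(\sigma_k\gamma/\kappa_k-2\bar{\mathcal F}_k^{21}).
\]
By (\ref{dominant}) we can choose $\varsigma$ in the allowed range so that $\sum_{k=1}^{2J}A_k=0$.

We now freeze $\varsigma$ and $Y_\pm$, and regard $A_k$ as a function of an arbitrary sequence ${\bf m}$. The coefficients in (\ref{z})--(\ref{B}) are Lipschitz functions of $(\ell,\zeta,\psi)$, since $K$, $S$ and $V_1'$ are Lipschitz. The terms of $\mathcal R$ that come from $\zeta_k-\zeta^T$ carry a factor $E_k^{-1}$, and this factor is included in (\ref{holder}). So if two sequences give the same $\ell_j^0$ for $|j-k|<r$, the rows $k$ of $B$, $\mathcal R$ and $\mathcal N$, and the numbers $\ln\kappa_k$, differ by $O(\rho^r)$. Products of local matrices inherit this property. So do their inverses, by the identity $\mathcal A^{-1}-\mathcal A'^{-1}=\mathcal A^{-1}(\mathcal A'-\mathcal A)\mathcal A'^{-1}$. Hence $|A_k-A_k'|\le C\rho^r$.

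The sum of $A_k$ over a block is thus $C$ times a regular function, and its mean along our word is zero. By Lemma \ref{lem}, the partial sums of $A_k$ are bounded independently of $N$ and $\lambda$. Summation by parts over one period gives
\[
\Big|\sum_kA_k\Omega_k\Big|\le C\sum_k|\Omega_k-\Omega_{k-1}|\le C\{\|d\|\|w\|+(1-\theta^2)\|w\|^2\}.
\]
Multiplying by $|\nu|$ and using (\ref{energy}), (\ref{w2}) and (\ref{main}), we arrive at
\[
(1-\theta^2)\|w\|^2+\|d\|^2\le C\delta\{(1-\theta^2)\|w\|^2+\|d\|^2\}.
\]
For large $\lambda$ this gives $d=0$. Then $w=0$ by (\ref{w2}), and so $\Xi=0$.

\subsection{Neutral Mode and Number of Stable Patterns}

Finally we show that $\mu=1$ is algebraically simple. Suppose that $\mathcal M-1$ maps a perturbation to $w^1$ times the time translation mode, where $w^1$ may be zero. Then
\[
\eta_n(t)=(\eta-nw^1H')(t+nT),\qquad \eta(s+NT)=\eta(s)+Nw^1H'(s).
\]
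Integration of the linearized equation gives $\eta=K*q-w^1W(\cdot+T)-w^2$ with a constant $w^2$. This is (\ref{z}) with $\nu=0$ and the constant vector $w=(w^1,w^2)$. So (\ref{A}) and (\ref{B}) hold with periodic $\Xi$, where $X_k$ is defined from any primitive $Q$ of $q$.

We have $\bar\xi_{k+2J}-\bar\xi_k=Nw^1$ and $Q(\cdot+NT)-Q=Nw^1U+\chi_{k+2J}-\chi_k$. Since $H'=W(\cdot+T)-W$, the sum over the cars telescopes:
\[
0=\sum_{n=0}^{N-1}\eta_n=g*\{Q(\cdot+NT)-Q\}-Nw^1W-Nw^2=\chi_{k+2J}-\chi_k-Nw^2 .
\]
Hence $X_{k+2J}-X_k=Nw$. On the other hand, at $\nu=0$ equations (\ref{A}) and (\ref{B}) give $X_k-X_{k-1}=-p_ke_k/\kappa_k+\bar{\mathcal F}_kw$. We sum over a period and take the inner product with $w$:
\[
N|w|^2+\sum_k|p_k|^2/\kappa_k\le CJ|w|^2 .
\]
By (\ref{coerc}), $\sum_k|p_k|^2\ge J|w|^2/C$, while $\kappa_k=o(1)$. Therefore $w=0$. It follows that $\Xi=0$ and $z=0$, so $\eta$ is a multiple of $H'$.

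The pattern of every balanced word is thus stable. Since $x_0<\pi/\omega$, a pattern determines the lengths $\ell_k^0$ up to a cyclic shift. So the balanced words give at least $2^{M/2}/2J$ different periodic orbits. The expansion (\ref{tail}), and with it every estimate of this section, is uniform for $\tau$ in compact subsets of $(1/e,6/5]$. We have reached the main result.

\begin{theorem}\label{thm2}
Let $1/e<a\tau\le6/5$ and $0<\alpha<1/4$. There is a constant $C$, and for every sufficiently large $\lambda$ there are $\ep_1>0$ and $N_0$, with the following property. For every OVF (\ref{OVF}), every $N\ge N_0$ and every $|b|\le(\frac12-2\alpha)T_*$, the circuit (\ref{ring}) has at least
\[
\exp\left(\frac N{C\lambda}\right)
\]
different $\lambda$-patterns which are orbitally exponentially stable. The number $J$ of clusters in each satisfies $|J-NT_*/\lambda|\le C$. All constants can be chosen uniformly for $a\tau$ in a compact subset of $(1/e,6/5]$.
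\end{theorem}

\section{Summary and Discussion}

We have shown that the explicit delay produces a phase in which clusters do not merge. The number of clusters and the logarithm of the number of stable patterns both grow at least in proportion to $N$. Since $\alpha$ is arbitrary, this occurs at every mean headway between those of the jam and the free flow.

For any fixed OVF with $V_1=0$ the transition point is exact. In the range $0\le a\tau\le6/5$, stable $\lambda$-patterns with several clusters exist for arbitrarily large $\lambda$ if and only if $a\tau>1/e$. For an OVF of tanh type, the two theorems hold at given $a\tau$ and $\lambda$ once the function is steep enough.

The results have several limits. Theorem \ref{thm1} does not treat closely packed fronts or gaps of very different orders. Theorem \ref{thm2} does not say which pattern is reached from given initial data, and its rates of attraction may depend on $N$. Headways and velocities stay positive if the center of the OVF is placed high enough, but if the jam velocity is zero, the oscillating tails involve some backward motion. Finally, we have not computed $\ep$, and we do not claim that the OVF fitted in Ref.~\cite{BHNN} is steep enough. At their steepest point our OVFs violate the two-car bound on $\tau$ given there, although the cars in our patterns pass this point quickly.

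A heuristic comparison suggests that the same mechanism acts for the fitted OVF. For $a=2\,{\rm s}^{-1}$ our threshold is $\tau=0.184$ s, close to the onset of overshoot at $0.19$ s reported in Ref.~\cite{BHNN}. If the OVF has slope $f$ at the jam and free headways, the tail exponent of a front satisfies
\[
\Lambda^2e^{\Lambda\tau}+a\Lambda=af(e^{\Lambda T}-1).
\]
The value $T=0.99$ s reported there corresponds to $f\approx0.45\,{\rm s}^{-1}$. With these values the two negative roots merge and become complex at $\tau\approx0.203$ s. This lies between the delays at which small clusters were seen to disappear and to persist. A proof for that OVF would require control of its single front, and remains open.

\end{document}
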